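# One local rule for Until, Since and the Stavi connectives: a short proof of Cristau's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristau proved that, over arbitrary linear orders, the truth values of a temporal formula with Until, Since and the Stavi connectives are computed by an unambiguous automaton with exponentially many states. We give a short, self-contained proof. All four connectives are instances of one operation, whose result is the unique solution of one local rule at cuts. Any local rule can be checked by an automaton with a four-line definition.

## 1. The theorem and previous work

The definitions are recalled in Section 2.

**Theorem.** *Let $\varphi$ be a formula built from atomic propositions with $\neg,\vee,\mathcal U,\mathcal S,\mathcal U',\mathcal S'$, and let $N$ be its number of distinct subformulas. One can effectively construct an automaton $\mathcal A_\varphi$ with $1+2^N+3^N$ states such that, on every word $x$ indexed by any linear order, $\mathcal A_\varphi$ has exactly one accepting run, and this run outputs the truth word $v_\varphi(x)$.*

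This is the main theorem of Cristau [4], together with his accompanying claims of effectiveness, exponentially many states and unambiguity.

**Previous work.** Cristau's proof is the only one I know in this generality. It builds a five-state transducer for $\mathcal U$ and a ten-state transducer for $\mathcal U'$, the latter with nine families of limit transitions. Each is verified case by case, and the transducers are then combined by product and composition. For $\mathcal U'$, the uniqueness of the run, which is what excludes wrong outputs, is only said to follow by the method used for $\mathcal U$.

Direct constructions are known on special orders: on $\omega$ by Vardi and Wolper [9], and on ordinals by Demri and Rabinovich [5]. These orders have no gaps or right limits. Even so, [5] uses a successor condition, three limit conditions and acceptance conditions for Until, and separate conditions for Since. The general translation from monadic second-order logic to automata works on countable scattered orders but fails on arbitrary ones [1]. On the algorithmic side, Rabinovich [7] showed that satisfiability over all linear orders is in PSPACE.

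**What is new.** The contribution is the proof, which has three steps.

1. Both $\mathcal U$ and $\mathcal U'$ have the form "skip a maximal interval, then apply a local test" (Lemma 1).
2. Every operation of this form is characterized by one local rule (Lemma 2). The rule covers successors, limits, gaps and the fulfilment of eventualities at once.
3. Every local rule is checked by an unambiguous automaton (Lemma 3). This step involves no temporal logic.

The proof needs no automata for individual connectives, no product or composition, and no external results.

**Borrowed ideas.** Labelling positions by truth values of subformulas is the classical tableau idea [9]. Recording the formulas that hold throughout an interval appears in Reynolds's mosaics [8] and in the limit transitions of [5]. Describing a gap as the end of a maximal interval on which a formula holds is standard [6]. Lemma 3 adapts the textbook automaton for a local language of finite words.

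## 2. Definitions

**Cuts.** Let $J$ be any linear order. Its elements are called *positions*. A *cut* is a partition of $J$ into a lower and an upper part, either of which may be empty. Cuts are ordered by inclusion of their lower parts, from $c_{\min}$ to $c_{\max}$. Each position $i$ lies between two consecutive cuts $i^-<i^+$. For cuts $c\le d$, we write $(c,d)$ for the set of *positions* between them. It is nonempty exactly when $c<d$.

A cut is a *left limit* if it is neither $c_{\min}$ nor of the form $i^+$. It is a *right limit* if it is neither $c_{\max}$ nor of the form $i^-$. It is a *gap* if it is both.

For $f:J\to\{0,1\}$, the value of $f$ just to the right of $c$ is
$$
R_cf=\begin{cases} b&\text{if $f$ is constantly $b$ on $(c,d)$ for some cut $d>c$,}\\ *&\text{if there is no such } b\in\{0,1\}.\end{cases}
$$
The value $L_cf$ just to the left of $c$ is defined symmetrically. In particular, $R_{i^-}f=L_{i^+}f=f(i)$.

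**Logic.** For $g,h:J\to\{0,1\}$, define $g\,\mathcal U\,h$ and $g\,\mathcal U'h$ from $J$ to $\{0,1\}$ as follows.

- $(g\,\mathcal U\,h)(i)=1$ iff there is a position $j>i$ with $h(j)=1$ and $g=1$ on $(i^+,j^-)$.
- $(g\,\mathcal U'h)(i)=1$ iff there is a gap $c\ge i^+$ with $g=1$ on $(i^+,c)$, $R_cg\ne1$ and $R_ch=1$.

The operations $\mathcal S$ and $\mathcal S'$ are $\mathcal U$ and $\mathcal U'$ on the reversed order.

Fix a finite set $\mathrm{AP}$ of atomic propositions and a word $x:J\to2^{\mathrm{AP}}$. The *truth word* $v_\varphi(x):J\to\{0,1\}$ is defined by induction. For $p\in\mathrm{AP}$, it is $1$ at $i$ iff $p\in x(i)$. For a compound formula, apply its main connective to the truth words of its arguments.

**Automata** [2, 4]. An automaton has a finite set $Q$ of states, sets of initial and final states, successor transitions $q\xrightarrow{\sigma|b}q'$ with input $\sigma$ and output $b$, and limit transitions $P\to q$ and $q\to P$ with $P\subseteq Q$. An *accepting run* on $x$ is a map $\rho$ from cuts to states such that:

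- $\rho(c_{\min})$ is initial and $\rho(c_{\max})$ is final;
- for each position $i$ there is a transition $\rho(i^-)\xrightarrow{x(i)|b_i}\rho(i^+)$;
- at each left limit $c$ there is a transition $\lim_{c^-}\rho\to\rho(c)$;
- at each right limit $c$ there is a transition $\rho(c)\to\lim_{c^+}\rho$.

Here $\lim_{c^-}\rho$ and $\lim_{c^+}\rho$ are the sets of states that occur arbitrarily close to $c$, strictly on its left and strictly on its right respectively. The output is $(b_i)_{i\in J}$. An *acceptor* is an automaton without outputs.

## 3. One rule for the temporal connectives

For $s:J\to\{0,1\}$ and a cut $c$, let $e_s(c)$ be the greatest cut $d\ge c$ such that $s=1$ on $(c,d)$. It exists: take the union of the lower parts of all such $d$. Two facts are immediate.

- **(E1)** $e_s(c)$ is the only cut $d\ge c$ such that $s=1$ on $(c,d)$ and $R_ds\ne1$.
- **(E2)** If $c\le d$ and $s=1$ on $(c,d)$, then $e_s(c)=e_s(d)$.

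**Lemma 1 (skip, then test).** *Both $g\,\mathcal U\,h$ and $g\,\mathcal U'h$ have the form $i\mapsto t(e_s(i^+))$, where $s$ and the $\{0,1\}$-valued function $t$ on cuts are as follows.*

| | $s$ | $t(c)=1$ iff |
|---|---|---|
| $g\,\mathcal U\,h$ | $g\wedge\neg h$ | $R_cg=1$, or $c=j^-$ for a position $j$ with $h(j)=1$ |
| $g\,\mathcal U'h$ | $g$ | $c$ is a gap and $R_ch=1$ |

*Proof.* For $\mathcal U'$, this is the definition combined with (E1).

For $\mathcal U$, let $e=e_s(i^+)$. On $(i^+,e)$ we have $g=1$ and $h=0$. So $(g\,\mathcal U\,h)(i)=1$ iff some position $j$ after $e$ has $h(j)=1$ and $g=1$ on $(e,j^-)$.

If such a $j$ exists, then $e=j^-$ or $R_eg=1$, so $t(e)=1$. Conversely, suppose $t(e)=1$. If $e=j^-$ with $h(j)=1$, this $j$ works. Otherwise $g=1$ on some nonempty $(e,d)$. Since $R_es\neq1$, some $j\in(e,d)$ has $h(j)=1$, and this $j$ works. ∎

**Lemma 2 (the local rule).** *Let $s$ and $t$ be any $\{0,1\}$-valued functions on positions and on cuts, respectively. Call a cut $c$ **active** if it has the form $i^+$ or if $L_cs=1$. Then $f(i)=t(e_s(i^+))$ is the only function $f:J\to\{0,1\}$ that satisfies, at every active cut $c$,*
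$$
L_cf=\begin{cases}R_cf&\text{if }R_cs=1,\\ t(c)&\text{otherwise.}\end{cases}\tag{$\star$}
$$

*Proof.* We first show that this function satisfies $(\star)$. Let $c$ be active. There is a cut $d<c$ such that $s=1$ on $(i^+,c)$ for all $i\in(d,c)$: take $d=j^-$ if $c=j^+$, and use $L_cs=1$ otherwise. By (E2), $L_cf=t(e_s(c))$.

If $R_cs=1$, then $s=1$ on some nonempty $(c,d')$. By (E2), $e_s(i^+)=e_s(c)$ for all $i\in(c,d')$, so $R_cf=t(e_s(c))$ as well. If $R_cs\ne1$, then $e_s(c)=c$. In both cases $(\star)$ holds.

Conversely, let $f$ be any solution. Fix a position $i$, and put $b=f(i)$ and $e=e_s(i^+)$. Let $d$ be the greatest cut such that $i^+\le d\le e$ and $f=b$ on $(i^-,d)$; it exists by taking a union as before. Then $L_df=b$. Moreover $d$ is active, because either $d=i^+$ or $s=1$ on the nonempty set $(i^+,d)$.

If $d<e$, then $R_ds=1$, so $(\star)$ gives $R_df=b$. This contradicts the maximality of $d$. Hence $d=e$. Since $R_es\ne1$, rule $(\star)$ gives $b=t(e)$. ∎

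## 4. One automaton for local rules

Let $\Phi$ be a finite set, and consider words $y:J\to\{0,1\}^\Phi$, with coordinates $y_\psi:J\to\{0,1\}$ for $\psi\in\Phi$. A *view* describes what is seen on one side of a cut. The set of views is
$$
V=\{\mathsf{end}\}\ \cup\ \{\mathsf{step}(a):a\in\{0,1\}^\Phi\}\ \cup\ \{\mathsf{limit}(u):u\in\{0,1,*\}^\Phi\}.
$$
The left and right views of $y$ at a cut $c$ are
$$
\ell_c=\begin{cases}\mathsf{end}&\text{if }c=c_{\min},\\ \mathsf{step}(y(i))&\text{if }c=i^+,\\ \mathsf{limit}\big((L_cy_\psi)_\psi\big)&\text{otherwise,}\end{cases}
\qquad
r_c=\begin{cases}\mathsf{end}&\text{if }c=c_{\max},\\ \mathsf{step}(y(i))&\text{if }c=i^-,\\ \mathsf{limit}\big((R_cy_\psi)_\psi\big)&\text{otherwise.}\end{cases}
$$
Write $w(\psi)$ for the $\psi$-coordinate of a view $w$, with $\mathsf{end}(\psi)=*$. Then $\ell_c(\psi)=L_cy_\psi$ and $r_c(\psi)=R_cy_\psi$ at every cut.

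Given $C\subseteq V\times V$, say that $y$ *obeys* $C$ if $(\ell_c,r_c)\in C$ at every cut $c$.

**Lemma 3.** *For every $C\subseteq V\times V$ there is an acceptor with state set $V$ that accepts exactly the words obeying $C$. On such a word, its only accepting run is $c\mapsto r_c$.*

*Proof.* For $P\subseteq V$, let $\mu(P)=\mathsf{limit}(u)$, where $u(\psi)=b$ if $\{a(\psi):\mathsf{step}(a)\in P\}=\{b\}$, and $u(\psi)=*$ if this set is not a singleton. Define the acceptor as follows.

- The only final state is $\mathsf{end}$, and $q$ is initial iff $(\mathsf{end},q)\in C$.
- $q\xrightarrow{a}q'$ iff $q=\mathsf{step}(a)$ and $(q,q')\in C$.
- $q\to P$ iff $q=\mu(P)$.
- $P\to q$ iff $(\mu(P),q)\in C$.

Fix $y$. Call a map $\rho$ from cuts to $V$ *faithful* if $\rho(i^-)=\mathsf{step}(y(i))$ for all $i$, and no other cut carries a step view. For faithful $\rho$,
$$
\mu(\lim\nolimits_{c^-}\rho)=\ell_c\ \text{ at left limits } c,\qquad \mu(\lim\nolimits_{c^+}\rho)=r_c\ \text{ at right limits } c.\tag{1}
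$$
Indeed, $\mathsf{step}(a)$ lies in the limit set iff the letter $a$ occurs arbitrarily close to $c$ on that side. The alphabet is finite, so the values $a(\psi)$ of these letters are exactly the values that $y_\psi$ takes arbitrarily close to $c$ on that side. They form the set $\{b\}$ iff $y_\psi$ is constantly $b$ near $c$ on that side. This proves (1).

Let $\rho$ be an accepting run. It carries $\mathsf{end}$ at $c_{\max}$, $\mathsf{step}(y(i))$ at each $i^-$, and the limit view $\mu(\lim_{c^+}\rho)$ at each right limit $c$. So it is faithful, and (1) gives $\rho(c)=r_c$ at every cut.

It remains to see when the faithful map $c\mapsto r_c$ is an accepting run. By (1), it meets all the requirements that do not mention $C$. There is one remaining requirement for each cut $c$: the initial condition if $c=c_{\min}$, the successor transition if $c=i^+$, and the left-limit transition otherwise. Each says precisely that $(\ell_c,r_c)\in C$, by $\ell_{c_{\min}}=\mathsf{end}$, by $\ell_{i^+}=r_{i^-}$, and by (1), respectively. ∎

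## 5. Proof of the theorem

Let $\Phi$ be the set of subformulas of $\varphi$. We first write $(\star)$ in terms of views. For a temporal subformula $\theta$ with left argument $\alpha$ and right argument $\beta$, the table of Lemma 1 becomes:

| main connective of $\theta$ | $\mathrm{skip}(w)$ holds iff | $\mathrm{test}(\ell,r)=1$ iff |
|---|---|---|
| $\mathcal U$ or $\mathcal S$ | $w(\alpha)=1$ and $w(\beta)=0$ | $r(\alpha)=1$, or $r$ is a step view with $r(\beta)=1$ |
| $\mathcal U'$ or $\mathcal S'$ | $w(\alpha)=1$ | $\ell$ and $r$ are limit views and $r(\beta)=1$ |

The test has value $0$ in all other cases. Let $\mathrm{Rule}_\theta(\ell,r)$ be the statement
$$
\text{if $\ell$ is a step view or $\mathrm{skip}(\ell)$ holds, then}\quad
\ell(\theta)=\begin{cases}r(\theta)&\text{if }\mathrm{skip}(r)\text{ holds},\\ \mathrm{test}(\ell,r)&\text{otherwise.}\end{cases}
$$
Let $C$ be the set of pairs $(\ell,r)$ satisfying these three conditions.

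- **(a)** If $r=\mathsf{step}(a)$, then $a(\neg\alpha)=1-a(\alpha)$ and $a(\alpha\vee\beta)=\max(a(\alpha),a(\beta))$ for all subformulas of these forms.
- **(b)** $\mathrm{Rule}_\theta(\ell,r)$ holds for each $\theta\in\Phi$ with main connective $\mathcal U$ or $\mathcal U'$.
- **(c)** $\mathrm{Rule}_\theta(r,\ell)$ holds for each $\theta\in\Phi$ with main connective $\mathcal S$ or $\mathcal S'$.

Take any $y:J\to\{0,1\}^\Phi$. For $\theta$ as in (b), $\mathrm{Rule}_\theta(\ell_c,r_c)$ says exactly that $(\star)$ holds at $c$ if $c$ is active. Here $f=y_\theta$, and $s,t$ are given by Lemma 1 for $g=y_\alpha$ and $h=y_\beta$. By Lemmas 1 and 2, the rule holds at every cut iff $y_\theta=y_\alpha\,\mathcal U\,y_\beta$, respectively $y_\theta=y_\alpha\,\mathcal U'y_\beta$. Reversing $J$ exchanges $\ell_c$ and $r_c$, so (c) says the same for $\mathcal S$ and $\mathcal S'$. Condition (a) says the same for $\neg$ and $\vee$.

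Thus $y$ obeys $C$ iff each compound coordinate of $y$ is obtained by applying its connective to the coordinates of its arguments. Induction on subformulas gives:

> **(2)** For each input word $x$, exactly one word $y$ obeys $C$ and has $y_p=v_p(x)$ for all atomic $p\in\Phi$. It is given by $y_\psi=v_\psi(x)$ for all $\psi\in\Phi$.

To obtain $\mathcal A_\varphi$, take the acceptor of Lemma 3 for $C$. Replace each transition $q\xrightarrow{a}q'$ by the transitions
$$
q\xrightarrow{\ \sigma\,|\,a(\varphi)\ }q'\qquad\text{for all }\sigma\subseteq\mathrm{AP}\text{ such that }\ p\in\sigma\iff a(p)=1\ \text{ for every atomic }p\in\Phi .
$$
The letter $a$ can still be read off the source state $q=\mathsf{step}(a)$. So the accepting runs of $\mathcal A_\varphi$ on $x$ are exactly the accepting runs of the acceptor on the words $y$ that agree with $x$ on the atoms of $\Phi$. By (2) and Lemma 3, there is exactly one such run. Its output is $y_\varphi=v_\varphi(x)$.

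Finally, $\mathcal A_\varphi$ has $|V|=1+2^N+3^N$ states. Its initial states, final states and transitions are given by explicit conditions on finite sets, so it can be computed from $\varphi$. ∎

## 6. Remarks

**The rule on $\omega$.** Between consecutive positions $i<j$, rule $(\star)$ for Until is the familiar law $f(i)=h(j)\vee(g(j)\wedge f(j))$. On $\omega$, with $g\equiv1$ and $h\equiv0$, that law also admits the false solution $f\equiv1$. But $c_{\max}$ is then active, and $(\star)$ demands $L_{c_{\max}}f=0$. So the usual Büchi condition is another instance of the same rule.

**Size.** As in [4], listing all limit transitions explicitly takes doubly exponential space. Cristau's automaton has $5^m10^n$ states, where $m$ counts the occurrences of $\mathcal U,\mathcal S$ and $n$ those of $\mathcal U',\mathcal S'$. Our bound counts distinct subformulas, so it remains singly exponential when repeated subformulas are shared. Neither bound is always the smaller.

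**Satisfiability.** Cristau deduces that satisfiability is decidable within any class of words recognized by an automaton. His deduction uses only the statement of the theorem, a product with the given automaton, and Carton's accessibility test ([3] for scattered orders, with the extension to all orders reported in [4]). It therefore applies unchanged to our $\mathcal A_\varphi$. The accessibility test plays no part in the theorem and is not reproved here.
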